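\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\card}{card}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\vec{v}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hy}[1]{\textup{\textbf{(#1)}}}

\title{A short proof of the lower large deviation principles for maximal
flows through a box in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We consider i.i.d.\ capacities on the edges of
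$\ZZ^d$, $d\geq2$, and two maximal flows through a box: $\tau$, between the
two halves of its boundary, and $\phi$, between two opposite faces. Rossignol
and Th\'eret proved laws of large numbers, lower deviation estimates and large
deviation principles of surface order for $\tau$ in every direction, and for
$\phi$ in flat or straight boxes. Their proof rests on a difficult theorem of
Zhang about the number of edges in a minimal cut. We give a short proof of the
same results, under the same or weaker hypotheses, from textbook facts only.
Zhang's construction is replaced by a simple rule: move each small open
cluster to the side of the cut on which the nearest large cluster lies.

\section{Introduction}

Give the edges of $\ZZ^d$ independent capacities with distribution function
$F$, and ask how much fluid can be sent through a large box. In dimension
three this question goes back to Kesten \cite{Kesten}. Take a box with base
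$nA$, where $A$ is a hyperrectangle, and height $2h(n)$. Let $\tau_n$ be the
maximal flow from the lower half of its boundary to the upper half, and
$\phi_n$ the maximal flow from its bottom to its top. When the edges of
positive capacity are supercritical, Rossignol and Th\'eret \cite{RT} proved
that an abnormally small value of $\tau_n$ has probability exponentially small
in $n^{d-1}$, and they established the corresponding large deviation
principle. They did the same for $\phi_n$ when the box is flat or parallel to
the axes.

The hard point is that a cut of small capacity may contain very many edges of
capacity zero. Concentration inequalities give the right speed only after this
cut has been replaced by one with $O(n^{d-1})$ edges. For this step, \cite{RT}
relies on a theorem of Zhang, whose proof builds the new cut geometrically and
occupies sections 2 to 5 of \cite{Zhang18}. That proof must moreover be
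modified near the boundary of the box; the changes are indicated in
\cite[Proposition 4.2]{RT}. Later work on lower deviations \cite{CT11,DT} also
quotes or adapts Zhang's proof, and we know of no other. The large deviation
principles of \cite{RT} import in addition the upper deviation estimates of
\cite{Theret07,Theret14}.

We prove the limit theorems of \cite{RT} without using any of these results.
The general plan (size of cuts, concentration, subadditivity, reflection) is
still that of \cite{RT}. There are three simplifications.
\begin{enumerate}
\item We describe a cut by a set of \emph{vertices}, and shorten it by moving
each small open cluster to the side of the nearest large cluster. The result
is automatically a cut, and it has no new open edge. This gives in about a
page a bound of Zhang's type which serves for both $\tau$ and $\phi$
(Proposition \ref{prop:short}).
\item Concentration is needed only for $\tau$, in a cube, with bounded
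capacities. The boundary of a cube is small enough to be left untouched, so no
percolation estimate along tilted faces is required. The general case follows
from a truncation inequality valid on any graph and from the finite size bound
(\ref{eq:finite}).
\item Sets of vertices which agree on a common face can be glued without
further argument, so the connection functions of \cite[section 6]{RT}
disappear. Harris' inequality replaces the exponential moment used there. All
the lower tail statements for $\phi$ then follow from one estimate.
\end{enumerate}

Several ingredients are borrowed. The coarse graining and the count of bad
blocks are standard, and appear in \cite{Zhang18}. Projection on the nearest
point of the infinite cluster is used for passage times in \cite{CT16}. That a
good block seeing both sides of a cut contains an open edge of the cut is
familiar from the isoperimetry of percolation clusters, see \cite{Barlow}. The
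parity argument for connectedness is that of Tim\'ar \cite{Timar}, and
adjoining the boundary of the domain to the cut is suggested in
\cite[Remark 19]{CT14}. The tiling with margins and the stacking of slabs come
from \cite{Theret07,Theret14}. The choice of a thin trace followed by
reflections is taken from \cite{RT}.

Section \ref{sec:def} contains the definitions, and section \ref{sec:results}
the background and the statements. Section \ref{sec:lower} proves the lower
deviation estimate in a cube. Section \ref{sec:ldp} derives the large
deviation principle for $\tau$ and for flat $\phi$. Section \ref{sec:straight}
treats straight boxes and completes the laws of large numbers.

\section{Definitions and notations}\label{sec:def}

\subsection{Maximal flow on a graph}

Consider a finite graph with capacities $t(e)\geq0$. For a set $E$ of edges,
put $V(E)=\sum_{e\in E}t(e)$. For a set $S$ of vertices, let $\partial S$ be
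the set of edges of the graph with exactly one endpoint in $S$. Given disjoint
sets of sources and sinks, we call $S$ \emph{admissible} if it contains every
source and no sink. By the max-flow min-cut theorem, the maximal flow from the
sources to the sinks is
\[ \min\{V(\partial S)\,|\,S\text{ admissible}\}\,, \]
and this is the only description of it that we use.

\subsection{On the cubic lattice}

The capacities of the nearest neighbour edges of $\ZZ^d$, $d\geq2$, are
independent copies of a variable $t\in[0,\infty[$ with distribution function
$F$. An edge is \emph{open} if its capacity is positive, and $p_c(d)$ is the
critical parameter of bond percolation. A subset of $\RR^d$ is identified with
the graph induced on its lattice points.

Let $A\subset\RR^d$ be a hyperrectangle, that is, a closed non-degenerate box
of dimension $d-1$. We write $|A|$ for its area, $\ell(A)$ for the length of
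its shortest side, $\hyp(A)$ for its hyperplane and $\vv$ for a unit normal
vector. Heights are measured from $\hyp(A)$ along $\vv$. Put
\[ \cyl(A,h)=\{x+s\vv\,|\,x\in A,\ |s|\leq h\}\,. \]
To exclude degenerate cylinders, \emph{we always take $h\geq2\sqrt d$}. A
\emph{boundary vertex} of the cylinder is a vertex of it which is joined by an
edge to a vertex outside. It belongs to the \emph{bottom} if such an edge
meets $A-h\vv$, and to the \emph{top} if such an edge meets $A+h\vv$. We study
two maximal flows in $\cyl(A,h)$:
\begin{itemize}
\item $\tau(A,h)$, from the boundary vertices of negative height to those of
positive height;
\item $\phi(A,h)$, from the bottom to the top.
\end{itemize}
Given $A$ and a height function $h$, we abbreviate
\[ a_n=|nA|\,,\qquad\tau_n=\tau(nA,h(n))\,,\qquad\phi_n=\phi(nA,h(n))\,. \]

We record three deterministic facts. First,
\begin{equation}\label{eq:mono}
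\tau(A,h)\leq\tau(A,k)\ \text{ if }k\leq h\,,\qquad
\phi(A,h)\leq\tau(A+z\vv,k)\ \text{ if }|z|+k+1<h\,.
\end{equation}
Indeed, adding to an admissible set of the smaller cylinder all the vertices
below that cylinder creates no new boundary edge.

Second, let $\Lambda(A,h)$ be the set of edges of $\cyl(A,h)$ with an endpoint
within distance $1$ of its lateral surface. Every boundary vertex outside the
top and the bottom is within distance $1$ of this surface. Moving these
vertices to the side required by $\tau$ gives the second inequality in
\begin{equation}\label{eq:side}
\phi(A,h)\leq\tau(A,h)\leq\phi(A,h)+V(\Lambda(A,h))\,,\qquad
\card\Lambda(nA,h)=O(n^{d-2}h)\,.
\end{equation}

Third,
\begin{equation}\label{eq:count}
\min\{\card\partial S\,|\,S\text{ admissible for }\tau_n\}
=\|\vv\|_1a_n+O(n^{d-2})\,.
\end{equation}
To see this, note that $|v_i|a_n+O(n^{d-2})$ lattice lines of direction $i$
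cross $nA$. All but $O(n^{d-2})$ of them join a source to a sink, and distinct
lines share no edge. This gives the lower bound. For the upper bound, take for
$S$ the vertices of negative height.

\section{Background and main results}\label{sec:results}

\subsection{Background}

Besides the usual law of large numbers and Harris' inequality (decreasing
events are positively correlated), the large deviation results use two
classical theorems. Distances and diameters of clusters are taken in the
supremum norm.

\begin{thm}[Local uniqueness]\label{thm:unique}
Let $p>p_c(d)$. With probability tending to $1$ as $K\to\infty$, bond
percolation of parameter $p$ in the cube $\{1,\dots,7K\}^d$ has exactly one
cluster of diameter at least $K$, and this cluster passes within distance $K$
of every vertex of the cube.
\end{thm}

This is a form of \cite[Theorem 7.61]{Grimmett}, which says that with
probability tending to $1$, a cube of side $2m$ has a cluster joining all
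pairs of opposite faces and no other cluster of diameter $m$ or more. Apply
it, with $m=\lfloor K/2\rfloor$, to a bounded grid of cubes covering
$\{1,\dots,7K\}^d$, consecutive cubes being shifted by at most $m$. Their
crossing clusters are then connected to each other, and every path of diameter
$m$ lies in one of the cubes.

The second theorem is a special case of the convex distance inequality
\cite[Theorem 4.1.1]{Talagrand}.

\begin{thm}[Talagrand]\label{thm:tal}
Let $\mathcal A$ and $\mathcal B$ be events in a finite product of probability
spaces, and $r,s>0$. Suppose that for each $x\in\mathcal B$ there is a set of
at most $r$ coordinates such that every $y\in\mathcal A$ differs from $x$ in
at least $s$ of them. Then $\PP(\mathcal A)\PP(\mathcal B)\leq e^{-s^2/(4r)}$.
\end{thm}

Two more textbook facts are needed only for the laws of large numbers, in
section \ref{sec:lln}.
\begin{itemize}
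\item[(a)] For $p\leq p_c(d)$, the half-space $\{x_d\geq0\}$ almost surely has
no infinite cluster (Barsky, Grimmett and Newman; see
\cite[Theorem 7.35]{Grimmett}).
\item[(b)] If $(T_j)$ are the partial sums of i.i.d.\ centred variables with a
finite moment of order $p>1$, then
$\sum_m m^{p-2}\,\PP(\max_{j\leq m}|T_j|>\eps m)<\infty$ for all $\eps>0$
(Baum and Katz; see \cite[Theorem 6.12.1]{Gut}).
\end{itemize}

\subsection{Hypotheses on $F$ and $h$}

We keep the labels of \cite{RT}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l||l|}
\hline
\Hy{F1}\ \ $F(0)<1-p_c(d)$ & & \Hy{H1}\ \ $h(n)\to\infty$\\
\Hy{F2}\ \ $\EE t<\infty$ &
\Hy{F4}\ \ $\EE e^{st}<\infty$ for some $s>0$ &
\Hy{H2}\ \ $\log h(n)=o(n^{d-1})$\\
\Hy{F3}\ \ $\EE t^{d/(d-1)}<\infty$ &
\Hy{F5}\ \ $\EE e^{st}<\infty$ for all $s>0$ &
\Hy{H3}\ \ $h(n)=o(n)$\\
\hline
\end{tabular}
\end{center}

\subsection{Results concerning $\tau$}

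The next three statements correspond to Theorems 3.8, 3.9 and 3.10 of
\cite{RT}. The hyperrectangle $A$ and its normal $\vv$ are arbitrary.

\begin{thm}[LLN for $\tau$]\label{thm:lln}
Under \Hy{F2} and \Hy{H1}, $\tau_n/a_n$ converges in $L^1$ to a constant
$\nu(\vv)$ which depends only on $d$, $F$ and $\vv$. The convergence is also
almost sure if $0\in A$ or if \Hy{F3} holds.
\end{thm}

\begin{thm}[Lower deviations for $\tau$]\label{thm:dev}
Assume \Hy{F1} and \Hy{F2}, and let $\eps>0$. There are $c>0$ and $\ell_0$,
depending only on $d$, $F$ and $\eps$, such that for $\ell(A)\geq\ell_0$ and
$h\geq2\sqrt d$,
\[ \PP\big(\tau(A,h)\leq(\nu(\vv)-\eps)|A|\big)\leq e^{-c|A|}\,. \]
In particular, for any $A$ and all $n$,
$\PP(\tau_n\leq(\nu(\vv)-\eps)a_n)\leq\widetilde C(d,F,A,\eps)\,e^{-ca_n}$.
\end{thm}

\begin{thm}[LDP for $\tau$]\label{thm:ldp}
Under \Hy{F1}, \Hy{F5} and \Hy{H1}, $(\tau_n/a_n)$ obeys a large deviation
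principle with speed $a_n$ and a good convex rate function $\J_{\vv}$ which
does not depend on $A$ or $h$. Let $\delta=\inf\{x\,|\,F(x)>0\}$. Then
$\J_{\vv}$ vanishes at $\nu(\vv)$ and is infinite outside
$[\delta\|\vv\|_1,\nu(\vv)]$. If this interval is not a point, $\J_{\vv}$ is
continuous and strictly decreasing on it, finite except possibly at its left
end, and positive except at its right end.
\end{thm}

\subsection{Results concerning $\phi$ in flat or straight cylinders}

Call $A$ \emph{straight} if $A=\prod_{i=1}^{d-1}[0,l_i]\times\{0\}$. The
following statement gathers Theorem 3.13, Corollary 3.14 and Theorems 3.16 to
3.18 of \cite{RT}.

\begin{thm}\label{thm:phi}
Assume \Hy{H1}. Assume also either \Hy{H3}, or that $A$ is straight and
\Hy{H2} holds.
\begin{itemize}
\item[(i)] Under \Hy{F2}, $\phi_n/a_n\to\nu(\vv)$ in $L^1$. The convergence is
almost sure if $0\in A$ (so in particular if $A$ is straight) or if \Hy{F3}
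holds.
\item[(ii)] Under \Hy{F1} and \Hy{F2}, for every $\eps>0$ there is
$c=c(d,F,\eps)>0$ such that for all $n$,
\[ \PP\big(\phi_n\leq(\nu(\vv)-\eps)a_n\big)
\leq\widetilde C(d,F,A,h,\eps)\,e^{-ca_n}\,. \]
\item[(iii)] Under \Hy{F1} and \Hy{F4}, $(\phi_n/a_n)$ obeys the large
deviation principle with speed $a_n$ and rate function $\J_{\vv}$.
\end{itemize}
\end{thm}

\begin{rem}
For flat cylinders, (iii) is stated in \cite{RT} under \Hy{F5}. We also show
that the lower tails of $\phi_n$ and $\tau_n$ have the same rate without any
moment hypothesis (Proposition \ref{prop:straight}). As far as lower tails are
concerned, this answers the first two questions in the last remark of
\cite{RT}.
\end{rem}

\section{Lower large deviations for $\tau$}\label{sec:lower}

\subsection{Shortening a cut}

In this subsection distances are in the supremum norm, and a box is a product
of $d$ intervals of $\ZZ$.

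\begin{prop}\label{prop:short}
Under \Hy{F1}, there is $L=L(d,F)$ with the following property. Let $W$ be a
box with all sides at least $L$. Let $D\subset W$ be the union of two
non-empty connected sets $D_1$ and $D_2$, possibly equal, and let
$u\geq\card D$. Outside an event of probability at most $(\card W)^3e^{-u}$,
for every $S\subset W$ with $V(\partial S)\leq u$ there is $S'\subset W$ such
that
\begin{itemize}
\item[(i)] $S'\cap D=S\cap D$, and every open edge of $\partial S'$ belongs to
$\partial S$;
\item[(ii)] $\partial S'$ has at most $Lu$ edges, and they all lie within
distance $Lu$ of a set of at most three vertices of $W$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the exceptional event.} The \emph{blocks} are the non-empty
intersections of $W$ with the cubes $Kz+\{0,\dots,K-1\}^d$, $z\in\ZZ^d$. Two
blocks are adjacent if their indices $z$ are at distance $1$. We shall have
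$L\geq7K$, so for each block $b$ we can fix a translate $Q_b\subset W$ of
$\{1,\dots,7K\}^d$ containing all the vertices of $W$ within distance $3K$ of
$b$. Call $b$ \emph{good} if the open edges of $Q_b$ have the property of
Theorem \ref{thm:unique} and no edge of $Q_b$ has its capacity in $]0,\eta[$.
Taking $K$ large and then $\eta$ small, we can make the probability $q$ that a
block is bad as small as we wish.

There is $C=C(d)\geq1$ such that each vertex lies in at most $C$ cubes $Q_b$,
any $j$ blocks include at least $j/C$ with disjoint cubes, and at most
$(\card W)^3C^s$ families of $s$ blocks have three connected components or
fewer. The exceptional event is that some such family has $s\geq u$ blocks, at
least half of them bad. Its probability is at most
\[ (\card W)^3\sum_{s\geq u}\big(2Cq^{1/(2C)}\big)^s\leq(\card W)^3e^{-u}\,, \]
once $K$ and $\eta$ are fixed so that $2Cq^{1/(2C)}\leq e^{-2}$.

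\emph{Step 2: moving the small clusters.} Call an open cluster of $W$
\emph{large} if its diameter is at least $K$, and \emph{small} otherwise. For
each small cluster which does not meet $D$, choose a nearest vertex among
those of the large clusters, and let $\pi$ send the whole cluster to this
vertex. Let $\pi$ fix all other vertices (and every vertex, if there is no
large cluster). Put
\[ S_1=\pi^{-1}(S)\,. \]
The map $\pi$ fixes $D$, and on each cluster it is either constant or the
identity. Hence $S_1$ satisfies (i). We claim:
\begin{quote}
$(*)$\ \ If a good block $b$ contains an endpoint of an edge of $\partial
S_1$, then $Q_b$ contains a vertex of $D$ or an edge of $\partial S$ of
capacity at least $\eta$.
\end{quote}
Let the edge be $\langle x,y\rangle$ with $x\in b$, and suppose
$Q_b\cap D=\emptyset$. Let $w\in\{x,y\}$. If the cluster of $w$ is small, it
lies in $Q_b$, so it misses $D$, and it is within distance $K$ of a large
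cluster because $b$ is good. In all cases, therefore, $\pi(w)$ belongs to a
large cluster and is within distance $2K$ of $x$. The cluster of $\pi(w)$
inside $Q_b$ either is its whole cluster in $W$ or reaches distance $K$ from
$\pi(w)$, so it has diameter at least $K$. By uniqueness, an open path in
$Q_b$ joins $\pi(x)$ to $\pi(y)$. Exactly one of these two vertices is in $S$,
so the path contains an edge of $\partial S$. This proves $(*)$.

\emph{Step 3: erasing useless components.} Among the sets $S'$ with
$S'\cap D=S\cap D$ and $\partial S'\subset\partial S_1$, choose one with the
fewest boundary edges. It satisfies (i). Let $\mathfrak B$ be the family of
blocks containing a vertex of $D$ or an endpoint of an edge of $\partial S'$.
We show that $\mathfrak B$ has at most three components.

At most two components meet $D$. Consider one which does not, and let
$\Gamma\neq\emptyset$ be the set of edges of $\partial S'$ with their
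endpoints in it. The vertices of a unit square lie in equal or adjacent
blocks. So $\Gamma$ contains all or none of the edges of $\partial S'$ on that
square, an even number in both cases. Unit squares generate the cycles of $W$
modulo $2$, hence $\Gamma=\partial U$ for some $U\subset W$. The indicator of
$U$ is constant on $D_1$ and on $D_2$. Passing to the complement, we may
assume $U\cap D_1=\emptyset$. The symmetric difference $S'\triangle U$ has
boundary $\partial S'\smallsetminus\Gamma$, so minimality forces
$U\supset D_2$. If a second component missed $D$, with associated set $U'$,
then $S'\triangle U\triangle U'$ would contradict minimality.

\emph{Step 4: counting.} At most $u/\eta$ edges of $\partial S$ have capacity
$\eta$ or more. By $(*)$, $\mathfrak B$ has at most $Cu(1+1/\eta)$ good
blocks. Outside the exceptional event, it follows that
$\card\mathfrak B\leq2Cu(1+1/\eta)$. Now $\partial S'$ has at most
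$2dK^d\card\mathfrak B$ edges, and each component of $\mathfrak B$ covers a
set of diameter at most $K\card\mathfrak B$. This gives (ii).
\end{proof}

\subsection{Gluing, and convergence of $\tau$ in $L^1$}

\begin{lem}\label{lem:glue}
There is $\kappa=\kappa(d)$ with the following property. Let $A$ and $B$ be
hyperrectangles normal to $\vv$, with $\ell(A)$ large enough in terms of $B$,
and let $k\geq2\sqrt d$. Then $\cyl(A,k+d)$ contains $m\leq|A|/|B|$ disjoint
integer translates $Z_i=\cyl(B_i,k)$ of $\cyl(B,k)$, and a set $G$ of at most
$\kappa|A|/\ell(B)$ edges, none of them inside a $Z_i$, such that
\begin{equation}\label{eq:glue}
\tau(A,h)\leq X(A):=\sum_{i=1}^m\tau(B_i,k)+V(G)\qquad\text{for all }h\geq k+d\,.
\end{equation}
The variables $\tau(B_i,k)$ and $t(e)$, $e\in G$, are independent.
\end{lem}

\begin{proof}
Put $\rho=\sqrt d/2$. Tile $\hyp(A)$ by translates of $B$ enlarged by a margin
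$d$ on every side, and keep the tiles contained in $A$. Centre a copy of $B$
in each of them, and move it by at most $\rho$ to obtain an integer translate
$B_i$ of $B$. Since $d-\rho>1$, the $Z_i$ are disjoint and contain no boundary
vertex of $\cyl(A,h)$.

Let $G$ be the set of edges of $\cyl(A,\rho+1)$ which are not inside any
$Z_i$. As $k\geq2\rho+1$, their endpoints project either within distance $2d$
of the border of a kept tile, or into the uncovered part of $A$. There are at
most $C(d)|A|/\ell(B)$ edges of the first kind, and $o(|A|)$ of the second as
$\ell(A)\to\infty$.

Let $S$ coincide in each $Z_i$ with an optimal set for $\tau(B_i,k)$, and
elsewhere with the set of vertices of negative height. It is admissible for
$\tau(A,h)$. Consider an edge of $\partial S$ which is not inside any $Z_i$.
Each of its endpoints is outside the $Z_i$ or is a boundary vertex of one of
them. Such a vertex is in $S$ if its height is less than $-\rho$, and outside
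$S$ if its height exceeds $\rho$. So the edge belongs to $G$.
\end{proof}

Assume \Hy{F2} and \Hy{H1}. Taking expectations in (\ref{eq:glue}),
\begin{equation}\label{eq:mean}
\limsup_{n\to\infty}\frac{\EE\tau_n}{a_n}
\leq\limsup_{n\to\infty}\frac{\EE X(nA)}{a_n}
\leq\frac{\EE\tau(B,k)}{|B|}+\frac{\kappa\,\EE t}{\ell(B)}\,.
\end{equation}
Take $B=NA'$ and $k=h'(N)$, for any $A'$ normal to $\vv$ and any
$h'\to\infty$, and pass to the lower limit in $N$. We find that
$\EE\tau_n/a_n$ has a limit $\nu(\vv)$, independent of $A$ and $h$, and that
the right side of (\ref{eq:mean}) can be made arbitrarily close to $\nu(\vv)$.
By (\ref{eq:count}), $\nu(\vv)\leq\sqrt d\,\EE t$.

By the law of large numbers, $X(nA)-\EE X(nA)=o(a_n)$ in $L^1$. Hence
$\EE(\tau_n/a_n-\nu(\vv))_+\to0$. Together with the convergence of the means,
this proves the $L^1$ part of Theorem \ref{thm:lln}.

\subsection{Lower deviations in a cube}

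\begin{lem}\label{lem:trunc}
Assume \Hy{F2}. Let $\tau$ be a maximal flow in a finite graph with i.i.d.\
capacities, and $\tau'$ the same flow for the capacities $t(e)\wedge M$. If
$\EE(t\mathbf 1_{t<M})>0$, then
\[ \EE\tau-\EE\tau'\leq\frac{\EE(t-M)_+}{\EE(t\mathbf 1_{t<M})}\;\EE\tau'\,. \]
\end{lem}

\begin{proof}
Sorting the admissible sets according to whether their boundary contains $e$,
write $\tau'=\min(f_e+t(e)\wedge M,\,g_e)$, where $f_e,g_e\in[0,\infty]$ do
not depend on $t(e)$. The event $H_e=\{f_e+M\leq g_e\}$ is independent of
$t(e)$. Let $S$ be optimal for $\tau'$. If $e\in\partial S$ and $t(e)\geq M$,
then $H_e$ occurs. If $H_e$ occurs and $t(e)<M$, then $e\in\partial S$.
Therefore
\[ \tau-\tau'\leq\sum_e(t(e)-M)_+\mathbf 1_{H_e}\qquad\text{and}\qquad
\tau'\geq\sum_et(e)\mathbf 1_{t(e)<M}\mathbf 1_{H_e}\,. \]
Take expectations and eliminate $\sum_e\PP(H_e)$.
\end{proof}

\begin{prop}\label{prop:cube}
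Assume \Hy{F1} and \Hy{F2}, and let $\eps>0$. There is $c=c(d,F,\eps)>0$ such
that, if all the sides of $A$ have length $1$ and $h(n)=n$, then
$\PP(\tau_n\leq(\nu(\vv)-\eps)a_n)\leq e^{-ca_n}$ for all large $n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trunc} and the bound $\nu\leq\sqrt d\,\EE t$, truncating the
capacities at a suitable level $M=M(d,F,\eps)$ lowers $\nu(\vv)$ by at most
$\eps/2$, for every $\vv$. Truncation lowers $\tau_n$ and preserves \Hy{F1}.
So we may assume $t\leq M$.

Let $D$ be the set of vertices of the closed unit lattice cubes which meet the
topological boundary of $\cyl(nA,n)$. It is connected, it contains all the
boundary vertices, and $\card D\leq C(d)a_n$. Let $W$ be a lattice cube of
side $O(n)$ containing $D$ and the cylinder. Suppose that
$\tau_n\leq(\nu(\vv)-\eps)a_n$, and let $S$ be an optimal set. Its boundary in
$W$ has capacity at most $\tau_n+2dM\card D$. We can thus apply Proposition
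\ref{prop:short} with $u=C(d,M)a_n$, and intersect $S'$ with the cylinder.
Outside the exceptional event, we conclude that the following event occurs:
\[ \mathcal B=\big\{\text{some admissible }S\text{ has }
\card\partial S\leq Lu\text{ and }V(\partial S)\leq(\nu(\vv)-\eps)a_n\big\}\,. \]
The event $\mathcal A=\{\tau_n\geq(\nu(\vv)-\eps/2)a_n\}$ has probability at
least $1/2$ for large $n$. To pass from a configuration of $\mathcal B$ to one
of $\mathcal A$, one must change at least $\eps a_n/(2M)$ capacities in
$\partial S$. By Theorem \ref{thm:tal},
\[ \PP\big(\tau_n\leq(\nu(\vv)-\eps)a_n\big)\leq(\card W)^3e^{-u}
+2\exp\Big(-\frac{\eps^2a_n^2}{16M^2Lu}\Big)\,.\qedhere \]
\end{proof}

\section{Large deviation principle for $\tau$ and for flat $\phi$}
\label{sec:ldp}

We fix $\vv$ and write $\nu=\nu(\vv)$. Hypothesis \Hy{H1} is in force unless
stated otherwise.

\subsection{Construction of the rate function}

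No hypothesis on $F$ is needed here. For $\lambda\geq0$, put
\[ R(B,k,\lambda)=-\frac1{|B|}\log\PP\big(\tau(B,k)\leq\lambda|B|\big)\,,\qquad
\I(\lambda)=\sup_{\mu>\lambda}\ \limsup_{n\to\infty}R(nA,h(n),\mu)\,. \]
By its definition, $\I$ is non-increasing and right-continuous, with values in
$[0,\infty]$.

Fix $t_0$ with $F(t_0)\geq1/2$. Let $\lambda_1,\lambda_2\geq0$ and
$0<\alpha<1$. In (\ref{eq:glue}), require that $\lfloor\alpha m\rfloor$ given
variables $\tau(B_i,k)$ be at most $\lambda_1|B|$, that the others be at most
$\lambda_2|B|$, and that $t(e)\leq t_0$ on $G$. By independence, for every
$\mu>\alpha\lambda_1+(1-\alpha)\lambda_2+\kappa t_0/\ell(B)$,
\begin{equation}\label{eq:conv}
\limsup_{n\to\infty}R(nA,h(n),\mu)\leq\alpha R(B,k,\lambda_1)
+(1-\alpha)R(B,k,\lambda_2)+\frac{\kappa}{\ell(B)}\,.
\end{equation}
Apply this with $\lambda_i+\eps$ in place of $\lambda_i$, $B=NA$ and $k=h(N)$.
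Letting $N\to\infty$ and then $\eps\to0$ shows that $\I$ is convex. With
$\lambda_1=\lambda_2=\lambda$, (\ref{eq:conv}) gives a bound valid for every
$B$ normal to $\vv$ and every $k\geq2\sqrt d$:
\begin{equation}\label{eq:finite}
R(B,k,\lambda)\geq\I\Big(\lambda+\frac{\kappa t_0}{\ell(B)}\Big)
-\frac{\kappa}{\ell(B)}\,.
\end{equation}
Taking $B=NA'$, $k=h'(N)$ and using right-continuity, we see that $\I$ is at
most the function defined from any other pair $(A',h')$. By symmetry, $\I$
does not depend on $A$ or $h$. Moreover, for $Y_n=\tau_n$ and all
$0\leq\lambda<\mu$,
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac{\log\PP(Y_n\leq\lambda a_n)}{a_n}
\ \leq\ -\I(\lambda)\ \leq\
\liminf_{n\to\infty}\frac{\log\PP(Y_n\leq\mu a_n)}{a_n}\,.
\end{equation}
The first inequality follows from (\ref{eq:finite}), and the second from the
definition of $\I$.

By (\ref{eq:count}), $\I(\lambda)=\infty$ for $\lambda<\delta\|\vv\|_1$. For
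$\lambda>\delta\|\vv\|_1$, require all the capacities on a cut with fewest
edges to be at most $\lambda/\|\vv\|_1$. This gives
$\I(\lambda)\leq-\|\vv\|_1\log F(\lambda/\|\vv\|_1)<\infty$. Being convex and
right-continuous, $\I$ is thus continuous on $[\delta\|\vv\|_1,\infty[$.

\subsection{Positivity of $\I$ and proof of Theorem \ref{thm:dev}}

Assume \Hy{F1} and \Hy{F2}. Since $\tau_n/a_n\to\nu$ in probability, $\I=0$ on
$[\nu,\infty[$. Since $\I$ can be computed from any $A$ and $h$, Proposition
\ref{prop:cube}, applied with $\eps/2$, gives
\begin{equation}\label{eq:pos}
\I(\nu-\eps)\geq c_1(d,F,\eps)>0\qquad\text{for }0<\eps\leq\nu\,.
\end{equation}
Theorem \ref{thm:dev} is trivial for $\eps>\nu$. Otherwise, let
$c=c_1(d,F,\eps/2)/2$. By (\ref{eq:finite}), $R(A,h,\nu-\eps)\geq c$ as soon
as $\kappa t_0/\ell(A)\leq\eps/2$ and $\kappa/\ell(A)\leq c$. This proves the
theorem.

\subsection{Upper large deviations}

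\begin{lem}\label{lem:upper}
For $Y_n=\phi_n$ under \Hy{F4}, and for $Y_n=\tau_n$ under \Hy{F5},
\begin{equation}\label{eq:upper}
\lim_{n\to\infty}\frac{\log\PP(Y_n\geq\mu a_n)}{a_n}=-\infty
\qquad\text{for all }\mu>\nu\,.
\end{equation}
\end{lem}

\begin{proof}
Choose $B$ and $k$ so that the right side of (\ref{eq:mean}) is less than
$\mu$. Under \Hy{F4}, $\tau(B,k)$ has an exponential moment, since it is
bounded by a finite sum of capacities. Differentiating at $s=0$, we find
$s,\gamma>0$ with
\[ \frac{\log\EE e^{s\tau(B,k)}}{|B|}+\frac{\kappa\log\EE e^{st}}{\ell(B)}
\leq s\mu-\gamma\,. \]
By Markov's inequality, $\PP(X(A')\geq\mu a_n)\leq e^{-\gamma a_n}$ for large
$n$ and every translate $A'$ of $nA$. Put $k'=k+d$ and fix an integer $r$. The
variables $X(nA+3jk'\vv)$, $0\leq j<r$, are independent. By (\ref{eq:mono})
and (\ref{eq:glue}), each of them bounds $\phi(nA,H)$ when $H\geq3rk'$. Hence
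\[ \PP\big(\phi(nA,H)\geq\mu a_n\big)\leq e^{-r\gamma a_n}
\qquad\text{for }H\geq3rk'\,. \]
As $r$ is arbitrary, this settles the case of $\phi_n$. For $\tau_n$, fix
$H=3rk'$. By (\ref{eq:mono}) and (\ref{eq:side}),
$\tau_n\leq\phi(nA,H)+V(\Lambda(nA,H))$ for large $n$. Under \Hy{F5}, for all
$\eps,s'>0$,
\[ \PP\big(\tau_n\geq(\mu+\eps)a_n\big)
\leq e^{-r\gamma a_n}+e^{-s'\eps a_n+O(n^{d-2})}\,, \]
and $r$ and $s'$ can be taken arbitrarily large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}\label{sec:assemble}

Let $\J_{\vv}=\I$ on $[0,\nu]$ and $\J_{\vv}=\infty$ on $]\nu,\infty[$. The
function $\I$ is convex, positive before $\nu$ and zero at $\nu$, so it is
strictly decreasing on the part of $[0,\nu]$ where it is finite. Thus
$\J_{\vv}$ is a good rate function with all the stated properties. We check
that, for any sequence $Y_n\geq0$, (\ref{eq:rate}) and (\ref{eq:upper}) imply
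the large deviation principle for $Y_n/a_n$.

\emph{Lower bound.} Let $\J_{\vv}(\lambda)<\infty$. If $\lambda=\nu$, it is
enough to note that $Y_n/a_n\to\nu$ in probability. If $\lambda<\nu$ and
$0<\eps<\nu-\lambda$, then $\I(\lambda+\eps/2)<\I(\lambda)$, and
(\ref{eq:rate}) gives for large $n$
\[ \PP\big(\lambda<Y_n/a_n\leq\lambda+\eps\big)
\geq e^{-(\I(\lambda+\eps/2)+o(1))a_n}-e^{-(\I(\lambda)-o(1))a_n}
\geq e^{-\I(\lambda)a_n}\,. \]

\emph{Upper bound.} There is nothing to prove for a closed set containing
$\nu$. For any other closed set, apply (\ref{eq:rate}) at its largest point
below $\nu$, and (\ref{eq:upper}) at its smallest point above $\nu$, when
these points exist. \qed

\subsection{Flat cylinders}\label{sec:flat}

Let $\Lambda=\Lambda(nA,h(n))$. The events $\{\phi_n\leq\lambda a_n\}$ and
$\{t(e)\leq t_0\text{ for all }e\in\Lambda\}$ are decreasing. By Harris'
inequality and (\ref{eq:side}),
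\[ \PP(\phi_n\leq\lambda a_n)\leq2^{\card\Lambda}\,
\PP(\tau_n\leq\lambda a_n+t_0\card\Lambda)\,. \]
Under \Hy{H3}, $\card\Lambda=o(a_n)$. So (\ref{eq:finite}) and the
right-continuity of $\I$ give, for all $\lambda\geq0$,
\begin{equation}\label{eq:flat}
\limsup_{n\to\infty}\frac{\log\PP(\phi_n\leq\lambda a_n)}{a_n}
\leq-\I(\lambda)\,.
\end{equation}
This argument does not use \Hy{H1}, so (\ref{eq:flat}) also holds for a
constant height.

Under \Hy{H1}, parts (ii) and (iii) of Theorem \ref{thm:phi} hold whenever
(\ref{eq:flat}) does. Indeed, (ii) follows from (\ref{eq:flat}) and
(\ref{eq:pos}). Since $\phi_n\leq\tau_n$, (\ref{eq:flat}) also yields
(\ref{eq:rate}) for $Y_n=\phi_n$. Then (iii) follows from Lemma
\ref{lem:upper} and section \ref{sec:assemble}.

\section{Straight boxes and laws of large numbers}\label{sec:straight}

\subsection{Comparison between $\phi$ and $\tau$ in straight boxes}

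By the preceding paragraph, the next proposition completes the proof of
Theorem \ref{thm:phi} (ii) and (iii).

\begin{prop}\label{prop:straight}
If $A$ is straight and \Hy{F1}, \Hy{H1} and \Hy{H2} hold, then so does
(\ref{eq:flat}).
\end{prop}

\begin{proof}
Let $n$ be large and $H=\lfloor h(n)\rfloor$. Consider the lattice boxes
\[ W_j=\prod_{i=1}^{d-1}\{j,\dots,\lfloor nl_i\rfloor-j\}\times\{-H,\dots,H\} \]
and their lateral sides $\Sigma_j=W_j\smallsetminus W_{j+1}$, for
$0\leq j\leq\sqrt n$. Then $\phi_n$ is the flow between the bottom and top
layers of $W_0$, and $\card W_0=e^{o(a_n)}$ by \Hy{H2}. For
$\sigma\subset\Sigma_j$, let $\mathcal E(j,\sigma)$ be the event that some
$S\subset W_j$ contains the bottom of $W_j$, misses its top, has trace
$S\cap\Sigma_j=\sigma$, and has a boundary in $W_j$ of capacity at most
$\lambda a_n$.

\emph{Few traces are needed.} Fix $\beta\geq\max(\lambda,3)$. Apply
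Proposition \ref{prop:short} in $W_0$, with $D_1$ and $D_2$ the bottom and top
layers, and $u=\beta a_n$. Outside an event of probability at most
$e^{-(\beta-o(1))a_n}$, if $\phi_n\leq\lambda a_n$, then some admissible $S'$
satisfies $V(\partial S')\leq\lambda a_n$ and property (ii) of that
proposition. The $\Sigma_j$ are disjoint, so one of them contains at most
$Lu/\sqrt n$ vertical edges of $\partial S'$. These edges determine
$\sigma=S'\cap\Sigma_j$, because each vertical line starts in $S'$. They lie
within distance $Lu$ of three vertices. Hence $\mathcal E(j,\sigma)$ occurs
for some $(j,\sigma)$ in a deterministic family of size at most
\[ (\sqrt n+1)\,(\card W_0)^3\,\big(1+3(2Lu+1)^d\big)^{Lu/\sqrt n}
=e^{o(a_n)}\,. \]

\emph{Each trace is unlikely.} Fix $n$, $j$ and $\sigma$, and let $B$ be the
straight hyperrectangle with sides $\lfloor nl_i\rfloor-2j$. By repeated
reflections in lateral faces, cover an integer translate of $\cyl(NB,H)$ with
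$N^{d-1}$ copies of $W_j$, adjacent copies sharing a face. The reflected
images of $\mathcal E(j,\sigma)$ are decreasing events of equal probability.
Suppose that they all occur. The corresponding sets agree on the common faces,
so their union is admissible for the flow from bottom to top. Every edge lies
in some copy, so the boundary of this union has capacity at most
$N^{d-1}\lambda a_n$. By Harris' inequality,
\[ \PP(\mathcal E(j,\sigma))^{N^{d-1}}
\leq\PP\big(\phi(NB,H)\leq N^{d-1}\lambda a_n\big)\,. \]
Let $N\to\infty$. The flat case of (\ref{eq:flat}), with base $B$ and constant
height $H$, gives
\[ \PP(\mathcal E(j,\sigma))\leq\exp\big(-|B|\,\I(\lambda a_n/|B|)\big)\,. \]

As $n\to\infty$, $|B|/a_n\to1$ uniformly in $j$. By a union bound and the
right-continuity of $\I$, the left side of (\ref{eq:flat}) is at most
$-\min(\beta,\I(\lambda))$. Let $\beta\to\infty$.
\end{proof}

\subsection{Laws of large numbers}\label{sec:lln}

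It remains to prove the almost sure part of Theorem \ref{thm:lln}, and Theorem
\ref{thm:phi} (i). Let $Y_n$ be $\tau_n$ or $\phi_n$, under the hypotheses of
these statements.

\emph{Lower bound.} We show that $\liminf Y_n/a_n\geq\nu$ almost surely. Under
\Hy{F1}, this follows from Theorem \ref{thm:dev}, Theorem \ref{thm:phi} (ii)
and the Borel--Cantelli lemma. If \Hy{F1} fails, then $\nu=0$. This fact goes
back to Zhang \cite{Zhang00}; here is a proof for every direction.

Let $\theta(r)$ be the probability that the open cluster of $0$ in the
half-space $\{x_d\geq0\}$ has diameter at least $r$. By (a), $\theta(r)\to0$.
Let $U$ be the union of the cubes $r^2z+\{0,\dots,r^2-1\}^d$ whose centres lie
below $\hyp(nA)$. Let $S$ consist of $U$ and of the open clusters of
$\ZZ^d\smallsetminus U$ which are adjacent to $U$ and have diameter less than
$r$. For a fixed large $H=H(r)$, the trace of $S$ on $\cyl(nA,H)$ is
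admissible for $\phi(nA,H)$, and $\partial U$ has at most $C(d)a_n+O(n^{d-2})$
edges in this cylinder. An open edge of $\partial S$ joins $U$ to a vertex $y$
whose cluster in $\ZZ^d\smallsetminus U$ has diameter at least $r$. This last
event is independent of the capacity of the edge. It has probability
$\theta(r)$ unless $y$ is within distance $r$ of a second face of its cube,
which concerns a fraction $O(1/r)$ of each face. By (\ref{eq:mono}) and
(\ref{eq:side}),
\[ \nu\leq\limsup_{n\to\infty}\frac{\EE\phi(nA,H)}{a_n}
\leq C'(d)\,\big(\theta(r)+1/r\big)\,\EE t\,, \]
and the right side tends to $0$ as $r\to\infty$.

\emph{Convergence of $\phi_n$ in $L^1$.} We have $0\leq\phi_n\leq\tau_n$, and
$\tau_n/a_n\to\nu$ in $L^1$. So $\phi_n/a_n$ is uniformly integrable, and by
the lower bound it converges to $\nu$ in probability.

\emph{Upper bound.} By (\ref{eq:glue}) and (\ref{eq:mean}), it suffices to
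show that $X(nA)-\EE X(nA)=o(a_n)$ almost surely, for fixed $B$ and $k$.

If $0\in A$, the sets $nA$ increase within one hyperplane, and we use the same
tiling for all $n$. The family $(Z_i)$ then increases with $n$, and $G$ is the
difference of two nested sets of $O(a_n)$ edges, each increasing with $n$. The
strong law of large numbers applies to each of the three corresponding sums.

Under \Hy{F3}, $t$ and $\tau(B,k)$ have a moment of order $p=d/(d-1)$, and
$X(nA)$ consists of two i.i.d.\ sums with at most $Cn^{d-1}$ terms, for some
integer $C$. The sum of $m^{p-2}$ over $Cn^{d-1}\leq m<C(n+1)^{d-1}$ is
bounded away from $0$. So (b) gives, for both centred sums and all $\eps>0$,
\[ \sum_n\PP\Big(\max_{j\leq Cn^{d-1}}|T_j|>\eps n^{d-1}\Big)<\infty\,, \]
and the Borel--Cantelli lemma concludes the proof. \qed

\end{document}
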